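# Controllability implies mixing: a proof by null sets and Baire category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirikyan proved that a random dynamical system on a compact manifold, driven by a decomposable noise, is exponentially mixing in total variation if it is approximately controllable to a point and solidly controllable from that point. The existing proofs rest on a locally uniform lower bound for the image of the noise under a family of smooth maps. We give a short proof that needs no such bound. Fubini's and Sard's theorems give a statement about null sets, one initial point at a time, and Baire's theorem supplies the uniformity. The proof uses fewer hypotheses than the original. We also give a short proof of Shirikyan's application to differential equations.

## 1. The theorem, earlier proofs, and what is new

Let $X$ be a compact Riemannian manifold with volume measure $\operatorname{vol}$, let $E$ be a separable Banach space, and let $S:X\times E\to X$ be continuous. Given independent $E$-valued random variables $\eta_k$ with common law $\ell$, consider the Markov chain
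$$u_k=S(u_{k-1},\eta_k),\qquad\text{with kernel}\qquad P(u,A)=\ell\{\eta:S(u,\eta)\in A\}.$$
Write $S_m(u;\zeta_1,\dots,\zeta_m)$ for the point reached from $u$ with the controls $\zeta_1,\dots,\zeta_m$. For Borel probability measures on $X$, put
$$\|\lambda-\lambda'\|=\sup_A|\lambda(A)-\lambda'(A)|=\tfrac12\sup_{g\in C(X),\,|g|\le1}\Big|\int g\,d\lambda-\int g\,d\lambda'\Big| .$$

We fix $\hat u\in X$ and make four assumptions.

* **(R) Regularity.** For each $u\in X$, the map $S(u,\cdot)$ is $C^\infty$.
* **(AC) Approximate controllability.** For each neighbourhood $U$ of $\hat u$ there is $m\ge1$ such that, for every $u\in X$, some $\zeta_1,\dots,\zeta_m\in E$ satisfy $S_m(u;\zeta_1,\dots,\zeta_m)\in U$.
* **(SC) Solid controllability** (Agrachev and Sarychev [1]). There are a compact set $Q\subset E$, a non-empty open set $B\subset X$ and $\varepsilon>0$ such that $\Phi(Q)\supset B$ for every continuous $\Phi:Q\to X$ with $\sup_{\zeta\in Q}\operatorname{dist}(\Phi(\zeta),S(\hat u,\zeta))\le\varepsilon$.
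* **(N) Noise.** There is a dense linear subspace $H\subset E$ such that translations by vectors of $H$ take $\ell$-null sets to $\ell$-null sets.

**Theorem 1.** *Under these assumptions, $P$ has a unique stationary probability measure $\mu$. There are $C,\gamma>0$ such that*
$$\|\lambda P^k-\mu\|\le Ce^{-\gamma k}$$
*for all $k\ge0$ and all probability measures $\lambda$ on $X$.*

### Theorem 1 contains Shirikyan's theorem

Theorem 1.1 of [14] has the same conclusion. It assumes (R), (SC), and (AC) with controls in a compact set. It also assumes that $D_\eta S$ is jointly continuous in $(u,\eta)$.

In place of (N), it assumes that $\ell$ is *decomposable with positive continuous densities*. This means that there are splittings $E=F_n\oplus G_n$ with uniformly bounded projections, where the $F_n$ are increasing finite-dimensional spaces with dense union, and that
$$\ell=(\rho_n\,\mathrm{Leb}_{F_n})\otimes\ell_n'$$
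with $\rho_n$ positive and continuous and $\ell_n'$ a probability measure on $G_n$. Such an $\ell$ has the same null sets as $\mathrm{Leb}_{F_n}\otimes\ell'_n$, which is invariant under translations by $F_n$. So (N) holds with $H=\bigcup_nF_n$.

### Earlier proofs

The proof in [14] uses Sard's theorem to find a control at which $D_\eta S(\hat u,\cdot)$ is onto. Its central step is then the minorisation
$$P(u,\cdot)\ge c\,\operatorname{vol}(\,\cdot\,\cap B')\qquad\text{for all $u$ near $\hat u$},\tag{M}$$
with one ball $B'$ and one constant $c>0$. This is derived from a theorem on images of measures under maps depending on a parameter, which is quoted from [13, Theorem 2.4] and [2, Chapter 9]. A recurrence estimate and Doeblin's argument finish the proof.

The simplest version I know that includes a proof of (M) is due to Raquépas [11, §3.2], who wrote it for diffusions in $\mathbb R^d$. He splits the noise into three components and solves for one of them by the implicit function theorem in Banach spaces. The initial point, the endpoint and the other two components are parameters. He then inserts a cut-off, changes variables, and bounds the resulting density from below.

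The later results in [10], [7] and [6, §2], which treat non-compact spaces or other noises, also go through a minorisation of this kind. See [8] for a recent application.

### What is new

The proof below removes (M) from the argument. We show only that a set of zero transition probability meets $B$ in a set of zero volume. For this it is enough to look at one initial point and one finite-dimensional slice of the noise. There is no implicit function depending on parameters, no Jacobian, and no density to construct or estimate. One paragraph, based on Baire's theorem, takes their place.

As a result, several hypotheses of [14] are not needed:

* the joint continuity of $D_\eta S$;
* the product structure of $\ell$ and the bound on the projections;
* the continuity of the densities;
* the compactness of the set of controls in (AC).

For example, every Gaussian measure of full support satisfies (N), by the Cameron–Martin theorem. Under our hypotheses (M) can actually be false; see the example at the end of Section 2.

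The individual tools are classical. Applying Sard's theorem to a finite-dimensional approximation of a solidly controllable system is an idea from [14]. The use of Baire's theorem for Feller chains is borrowed from Meyn and Tweedie [9, §6.2], who use it to show that compact sets are petite. Steps 4 and 5 below could be deduced from their theory of small and petite sets. We avoid that theory by applying Baire's theorem directly to the total variation distance. Step 5 is the usual Doeblin–Dobrushin contraction.

Beyond basic measure theory and topology, the proof uses two textbook facts about a $C^\infty$ map between finite-dimensional manifolds. Its critical values form a null set (Sard [12]). Near a point where its derivative is onto, it is a projection in suitable coordinates. We use them in the following form.

**Lemma 2.** *Let $F$ be a finite-dimensional vector space, $f:F\to X$ a $C^\infty$ map, and $A\subset f(F)$ a Borel set. If $f^{-1}(A)$ is Lebesgue-null, then $\operatorname{vol}(A)=0$.*

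*Proof.* Cover the regular points of $f$ by countably many open sets $O$, on each of which $f$ is, in coordinates, the projection $I\times J\to I$ of a product of open boxes. The set $O\cap f^{-1}(A)=(A\cap I)\times J$ is null, hence so is $A\cap I=A\cap f(O)$. The remaining points of $A$ are critical values, and these form a null set. ∎

(If $X$ is allowed a boundary, delete the boundary from $B$ and apply this argument to $f$ on the open set $f^{-1}(B)$. We only use the lemma for $A\subset B$.)

## 2. Proof of Theorem 1

**Step 1. Every non-empty open set $O\subset E$ has $\ell(O)>0$.**

Countably many translates of $O$ by vectors of $H$ cover $E$. If $O$ were null, (N) would give $\ell(E)=0$.

**Step 2. There is an open set $U\ni\hat u$ such that, for $u\in U$ and Borel $A\subset X$,**
$$P(u,A)=0\ \Longrightarrow\ \operatorname{vol}(A\cap B)=0.\tag{1}$$

Since $S$ is continuous and $Q$ is compact, there are an open set $U\ni\hat u$ and $\delta>0$ such that
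$$\operatorname{dist}\big(S(u,\zeta+w),S(\hat u,\zeta)\big)\le\varepsilon\qquad\text{for }u\in U,\ \zeta\in Q,\ \|w\|_E<2\delta.\tag{2}$$
Cover $Q$ by finitely many open $\delta$-balls with centres $h_i\in H$, and let $F\subset H$ be the span of the $h_i$. If $(\theta_i)$ is a continuous partition of unity on $Q$ subordinate to this cover, then $\pi(\zeta)=\sum_i\theta_i(\zeta)h_i$ defines a continuous map $Q\to F$ with $\|\pi(\zeta)-\zeta\|_E<\delta$.

Let $u\in U$ and $P(u,A)=0$, so that $Z=\{\eta:S(u,\eta)\in A\}$ is $\ell$-null. By Fubini's theorem and (N),
$$\int_E\mathrm{Leb}_F\{v\in F:\eta+v\in Z\}\,\ell(d\eta)=\int_F\ell(Z-v)\,dv=0 .$$
By Step 1, the integrand on the left vanishes at some $\eta$ with $\|\eta\|_E<\delta$. Fix this $\eta$ and define the smooth map $f:F\to X$ by $f(v)=S(u,\eta+v)$. Then $f^{-1}(A)$ is Lebesgue-null.

By (2) with $w=\eta+\pi(\zeta)-\zeta$, condition (SC) applies to $\Phi=f\circ\pi$. Hence $f(F)\supset B$, and Lemma 2 applied to $A\cap B$ gives (1).

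**Step 3. There is a power $K=P^{m+1}$ such that, for every $u\in X$,**
$$K(u,A)=0\ \Longrightarrow\ \operatorname{vol}(A\cap B)=0.\tag{3}$$

Take $m$ from (AC) for the set $U$. The controls steering $u$ into $U$ form a non-empty open subset of $E^m$, so $P^m(u,U)>0$ by Step 1. If $K(u,A)=\int P^m(u,dx)P(x,A)$ vanishes, then $P(x,A)=0$ for some $x\in U$, and (1) applies.

**Step 4. There is $q\in(0,1)$ such that $\|\alpha K^2-\alpha'K^2\|\le q$ for all probability measures $\alpha,\alpha'$.**

By dominated convergence, $P$ maps $C(X)$ into itself, and so does $K$. Therefore
$$D(x,x')=\|K(x,\cdot)-K(x',\cdot)\|$$
is a supremum of continuous functions, hence lower semicontinuous. The same holds for $x\mapsto K(x,W)$ when $W$ is open.

We have $D<1$ everywhere. Otherwise two measures $K(x,\cdot)$ and $K(x',\cdot)$ would be mutually singular, say $K(x,A)=K(x',X\setminus A)=0$, and (3) would give $\operatorname{vol}(B)=0$.

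So the closed sets $\{D\le1-1/j\}$, $j\ge2$, cover $X\times X$. By Baire's theorem in the open set $B\times B$, there are $j\ge2$ and non-empty open sets $W,W'\subset B$ such that
$$D\le1-1/j\quad\text{on }W\times W'.$$
The functions $K(\cdot,W)$ and $K(\cdot,W')$ are positive by (3). They are lower semicontinuous on a compact space, so both are at least some $p>0$. Hence $\alpha K\otimes\alpha'K$ gives $W\times W'$ mass at least $p^2$, and
$$\|\alpha K^2-\alpha'K^2\|\le\iint D(x,x')\,(\alpha K)(dx)\,(\alpha'K)(dx')\le1-p^2/j=:q .$$

**Step 5. Conclusion.**

By the Jordan decomposition, any two probability measures satisfy $\lambda-\lambda'=\|\lambda-\lambda'\|\,(\alpha-\alpha')$ for some probability measures $\alpha,\alpha'$. By Step 4, $K^2=P^{2m+2}$ is therefore a $q$-contraction of the complete metric space of probability measures on $X$.

Let $\mu$ be its unique fixed point. The measure $\mu P$ is also fixed, so $\mu P=\mu$. Every stationary measure is fixed, so $\mu$ is the only one. Finally,
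$$\|\lambda P^k-\mu\|\le q^{\lfloor k/(2m+2)\rfloor}\qquad\text{for all }k\ge0.\qquad∎$$

### An example in which (M) fails

This example is not needed for the proof. It shows that the argument above does not establish (M) in disguise.

Take $X=\mathbb R/\mathbb Z$, $E=\mathbb R$, $\hat u=0$, and let $\ell$ be the standard Gaussian law. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $S(0,\eta)=\eta \bmod 1$. For $a=\operatorname{dist}(u,0)>0$, put
$$S(u,\eta)=a\big(\lfloor\eta/a\rfloor+\chi(a^{-1}\{\eta/a\})\big)\bmod1,$$
where $\{\cdot\}$ denotes the fractional part.

This is a smooth staircase in $\eta$ that stays within $a$ of the identity. So $S$ is continuous and (R) holds. Conditions (AC) and (SC) follow from the intermediate value theorem, and (N) is clear. However, $P(u,\cdot)$ gives mass $1-O(a)$ to the countable set $a\mathbb Z \bmod 1$, while $P(0,\cdot)$ has no atoms. Thus $\|P(u,\cdot)-P(0,\cdot)\|\to1$ as $u\to0$, $u\neq0$, which rules out (M).

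## 3. The application to differential equations

Shirikyan's second theorem [14, Theorem 2.1] follows once solid controllability is derived from a bracket condition. In [14] this is done with an extended phase space, Krener's inductive construction and degree theory. Here we use one explicit control instead.

Let $X$ have dimension $d$ and no boundary, let $V_0,\dots,V_n$ be smooth vector fields on $X$, and let $E=L^2([0,1],\mathbb R^n)$. For $\zeta\in E$, let $\varphi_t^\zeta$ be the flow of
$$\dot u=V_0(u)+\sum_{j=1}^n\zeta^j(t)V_j(u),\tag{4}$$
and put $S(u,\zeta)=\varphi^\zeta_1(u)$. By standard ODE theory, $S$ is continuous and satisfies (R).

Let $\mathcal L$ be the smallest linear space of vector fields that contains $V_1,\dots,V_n$ and is stable under $Y\mapsto[V_i,Y]$ for $0\le i\le n$. The *weak Hörmander condition* at $\hat u$ says that $\{Y(\hat u):Y\in\mathcal L\}=T_{\hat u}X$.

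**Theorem 3.** *Assume (AC), (N) and the weak Hörmander condition at $\hat u$. Let $u(t)$ solve (4) with control $\eta_k(t-k+1)$ on each interval $[k-1,k)$, and with $u(0)$ independent of $(\eta_k)$. Then there is a unique probability measure $\boldsymbol\mu$ on $C([0,1],X)$ such that the law of $u(k-1+\cdot)|_{[0,1]}$ is within $Ce^{-\gamma k}$ of $\boldsymbol\mu$ in total variation for all $k\ge1$. Here $\boldsymbol\mu$ and $C,\gamma>0$ do not depend on $u(0)$.*

The induction on brackets in part (a) below comes from Malliavin's proof of Hörmander's theorem; see [3]. Running it along a deterministic irregular path is an idea found in [4] and [5]. The fixed point argument in part (b) is the one in [11].

*Proof.* **(a) A control at which the derivative is onto.** Choose pairwise disjoint countable dense sets $T_j=\{t_{j1},t_{j2},\dots\}\subset(0,1)$ for $1\le j\le n$, and put
$$\zeta^j(t)=\sum_{k\ge1}2^{-k}\mathbf 1_{\{t\ge t_{jk}\}}.$$
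This function is bounded and monotone, and it jumps exactly at the points of $T_j$.

For a smooth vector field $Y$, let $Y^t=(D\varphi_t^\zeta(\hat u))^{-1}Y(\varphi_t^\zeta(\hat u))\in T_{\hat u}X$. This is absolutely continuous in $t$. Variation of constants and the chain rule give
$$D_\zeta S(\hat u,\zeta)\xi=D\varphi_1^\zeta(\hat u)\int_0^1\sum_{j=1}^n\xi^j(t)V_j^t\,dt,\qquad \frac{d}{dt}Y^t=[V_0,Y]^t+\sum_{j=1}^n\zeta^j(t)[V_j,Y]^t\ \text{ a.e.}$$

Suppose $D_\zeta S(\hat u,\zeta)$ is not onto. By the first formula, there is a non-zero $\omega\in T^*_{\hat u}X$ such that the linear space
$$\mathcal N=\{Y:\ \omega(Y^t)=0\text{ for all }t\in[0,1]\}$$
contains $V_1,\dots,V_n$.

Let $Y\in\mathcal N$. By the second formula, the continuous functions $a_i(t)=\omega([V_i,Y]^t)$ satisfy $a_0+\sum_{j\ge1}\zeta^ja_j=0$ almost everywhere. The left-hand side has one-sided limits at every point, so all these limits are zero. Its jump at $t_{jk}$ is $2^{-k}a_j(t_{jk})$. Thus $a_j$ vanishes on the dense set $T_j$, so $a_j\equiv0$ for $j\ge1$, and then $a_0\equiv0$.

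Hence $[V_i,Y]\in\mathcal N$ for all $i$, and so $\mathcal L\subset\mathcal N$. At $t=0$ this says that $\omega(Y(\hat u))=0$ for all $Y\in\mathcal L$, contradicting the Hörmander condition.

**(b) Solid controllability.** Work in a chart centred at $S(\hat u,\zeta)$. By (a), there is a linear map $R:\mathbb R^d\to E$ with $S(\hat u,\zeta+Rx)=x+o(|x|)$. Choose a small $r>0$ such that the error is at most $r/3$ for $|x|\le r$, and let $Q=\{\zeta+Rx:|x|\le r\}$.

If $\varepsilon$ is small, every continuous $\Phi$ that is $\varepsilon$-close to $S(\hat u,\cdot)$ on $Q$ takes values in the chart and satisfies $|\Phi(\zeta+Rx)-x|\le2r/3$ for $|x|\le r$. For $|y|<r/3$, the map
$$x\mapsto x-\Phi(\zeta+Rx)+y$$
then sends the ball $\{|x|\le r\}$ into itself. By Brouwer's theorem it has a fixed point, so $y\in\Phi(Q)$. This proves (SC) with $B=\{|y|<r/3\}$.

**(c) Paths.** Theorem 1 now gives a measure $\mu$. Let $\lambda$ be the law of $u(0)$. The law of the $k$-th path segment is the image of $\lambda P^{k-1}\otimes\ell$ under the solution map $X\times E\to C([0,1],X)$. Let $\boldsymbol\mu$ be the image of $\mu\otimes\ell$. Taking images does not increase total variation, so the distance between the two laws is at most $\|\lambda P^{k-1}-\mu\|$, which decays exponentially. The measure $\boldsymbol\mu$ is unique because it is the limit of these laws. ∎
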